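# Bounds and Long-Time Laws for Electric Field-Induced Photoluminescence Quenching in Disordered Molecular Solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-induced photoluminescence (PL) quenching is analyzed in the model of Vissenberg and de Jong [Phys. Rev. B **57**, 2667 (1998)], in which excitons relax by Förster jumps and dissociate by tunneling to another molecule. The disorder average is treated without decoupling and without a cutoff on the tunneling distance. Upper and lower bounds on the transient quenching $Q(t)$ are derived for all concentrations, fields, and times, together with a necessary and sufficient condition for $Q(t)$ to saturate below unity. For a Gaussian density of states, saturation holds with nearest-neighbor tunneling, but distant molecules destroy it at every nonzero field $F$. For an exponential tail of width $\varepsilon_0$ there is a critical field $F_c=\gamma\varepsilon_0/2e$, where $\gamma^{-1}$ is the localization length. Below $F_c$ a plateau is approached as $t^{-(1-F/F_c)/2}\ln t$. At and above $F_c$, $1-Q(t)$ decays with the exponent $F/2F_c$.

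---

An electric field reduces the luminescence of an organic film by splitting excitons into charge carriers. This is a loss channel in light-emitting diodes and a standard probe of exciton binding [1–3]. In a disordered film the exciton also migrates to molecules of ever lower energy, where it is harder to split. The quenching reflects the competition between these two processes.

In molecularly doped polymers, Deussen *et al.* [2] observed that the quenching vanishes upon dilution and that its transient levels off. Vissenberg and de Jong [4] explained these observations by adding intermolecular dissociation to a theory of exciton migration [5,6]. Their calculation uses three approximations. The propagator is assembled from single-site averages. The ability of a site to dissociate is drawn independently of the sites that carry the migration. Tunneling is restricted to nearest neighbors.

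Related problems have been studied by Monte Carlo simulation [7] and by approximate hopping, effective-medium, and transport-energy theories [8–10]. Exact results exist for the separation of a geminate pair on a chain [11] and for the quenching of a diffusing donor in one dimension [12], but these do not contain the energy relaxation of the exciton. We know of no controlled result for the combined problem.

In this paper, we remove all three approximations. We obtain (a) two-sided bounds on the quenching, Eqs. (12), (13), (16), and (17); (b) a necessary and sufficient condition for saturation, Eq. (19); and (c) the long-time laws for unrestricted tunneling, Eqs. (23)–(25) and (28). In particular, the saturation found in Ref. [4] survives the inclusion of all correlations, but not the inclusion of distant partners.

We begin with the model. The sites form a Poisson process of density $n$ in three dimensions. Their energies are independent, with a continuous distribution function $U(\varepsilon)$. We call $u=U(\varepsilon)$ the *level* of a site, so that levels are uniform on $(0,1)$. Spatial integrals are written with $dx=n\,d^3R$. An exciton starts on a typical site and jumps to any site of lower level at the rate $w(R)=\nu_0(R_0/R)^6$. In terms of the concentration $c=\frac43\pi R_0^3n$, we define

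$$
v(t)=\int dx\,(1-e^{-tw})=c\sqrt{\pi\nu_0t},\qquad \tau_u=\frac1{\pi\nu_0c^2u^2}. \tag{1}
$$

Since $uv(\tau_u)=1$, the time $\tau_u$ is the typical waiting time at level $u$.

The exciton dissociates irreversibly onto a *partner* site of energy $\varepsilon'$ at displacement $\mathbf R$ at the rate [4]

$$
k=\nu_d\,e^{-2\gamma R}\,\theta\!\left(E_C(R)-E_b-\tfrac12|\varepsilon-\varepsilon'|+eF|z|\right). \tag{2}
$$

Here $z$ is the component of $\mathbf R$ along the field, $E_b$ is the binding energy, and the Coulomb energy $E_C$ is any bounded function. The *truncated rate* used for the calculations of Ref. [4] vanishes for $R>R_0$. For $R<R_0$ it is Eq. (2) evaluated at one fixed tunneling distance.

Up to Eq. (19) we assume only that $k$ is even in $\mathbf R$, symmetric in the two energies, and bounded by $\nu_de^{-2\gamma R}$ for some positive $\nu_d$ and $\gamma$. Then $K=1+\sup(k/w)$ is finite. For the truncated rate with the parameters of Ref. [4], $K\approx1.07$.

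The mean numbers of higher and lower partners that can be reached in a time $s$ are

$$
N(u,s)=\int dx\int_u^1du'\,(1-e^{-sk}),\qquad N'(u,s)=\int dx\int_0^udu'\,(1-e^{-sk}). \tag{3}
$$

Both are increasing and concave in $s$. Moreover, $N'\le uV(s)$, where

$$
V(s)=\int dx\,\bigl[1-\exp(-s\nu_de^{-2\gamma R})\bigr]\le C\ln^3(2+\nu_ds). \tag{4}
$$

Throughout, $C$ and $b$ are positive constants that may depend on the model parameters, and $f\asymp f'$ means that $f/f'$ lies between two such constants.

The intrinsic decay rate $\lambda$ is the same on all sites and factors out of the luminescence. Let $P(t)$ be the probability of no dissociation up to time $t$, calculated with $\lambda=0$. The transient and the time-integrated quenching are

$$
Q(t)=1-P(t),\qquad Q=\lambda\int_0^\infty dt\,e^{-\lambda t}Q(t). \tag{5}
$$

We now average over the disorder, using three standard properties of a Poisson process [13]. First, $\langle\prod e^{-f}\rangle=\exp[-\int(1-e^{-f})]$, and weighting with $\prod e^{-f}$ gives a Poisson process whose intensity is multiplied by $e^{-f}$. Second, the mean of a sum over sites is the integral of the mean with an added test site (Mecke's formula). Third, marking the sites independently splits them into independent Poisson processes.

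For a history with position $X_s$ and level $u_s$, define

$$
\Phi_t(x)=\int_0^tds\,w(x-X_s),\qquad
\Psi_t(x,u)=\int_0^tds\,\bigl[w(x-X_s)\theta(u_s-u)+k(x-X_s;u_s,u)\bigr].
$$

In a given sample, the probability density of the history is the product of its jump rates, times one factor $e^{-\Psi_t}$ for every site. Averaging gives

$$
P(t)=\sum_{m\ge0}\int\prod_{i=1}^mw(x_i-x_{i-1})\,
\exp\Bigl[-\sum_{i=0}^m\Psi_t(x_i,u_i)-\int dx\,du\,(1-e^{-\Psi_t})\Bigr]. \tag{6}
$$

The outer integral runs over positions $x_1,\dots,x_m$ (with $x_0=0$), levels $u_0>\dots>u_m$, and ordered jump times in $(0,t)$. In $\Psi_t(x_i,u_i)$ the time spent on site $i$ itself is omitted. The same factorization shows that, *given the history, the unvisited sites form a Poisson process of intensity* $e^{-\Psi_t}dx\,du$.

It is convenient to give every ordered pair of sites two independent exponential clocks, one for transfer and one for dissociation. The transfer clocks alone define the *free path*. The exciton follows this path until a dissociation clock rings.

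Along the free path, $\Psi_t=\Phi_t$ at all levels below the current level $u$. The next level is therefore uniform on $(0,u)$, independently of the past and of the time of the jump. This thinning of the available states is familiar from energy-loss hopping [14], and here it holds in spite of the correlations. Furthermore, since $e^{-\Phi_t}\le1$, the probability of a jump within a time $s$ is at most $1-e^{-uv(s)}$, whatever the history.

It follows that $m$ or more jumps occur before time $t$ with probability at most $L^m/m!$, where

$$
L=\int_0^1\frac{du}u\,\bigl(1-e^{-uv(t)}\bigr)\le1+\ln[1+v(t)].
$$

This bounds the remainder of the series (6).

To obtain closed expressions, we add a test site of level $u$ to the sample and start an independent exciton on every site. The mean number of excitons for which an event occurs at the test site will be called its *weight*. By Mecke's formula and translation invariance, the weight is the density, per unit $u$, of such events in the life of one exciton.

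Let $A_0(u,t)$ be the weight of arrival before time $t$ along the free path. An exciton either starts on the test site or jumps there from a higher level, so

$$
A_0(u,t)\le1+\int_u^1\frac{du'}{u'}\,A_0(u',t)\bigl(1-e^{-u'v(t)}\bigr),
$$

with equality for $t=\infty$. Iteration gives $A_0(u,\infty)=1/u$ and

$$
A_0(u,t)\le A_+(u,t)\equiv\exp\int_u^1\frac{du'}{u'}\bigl(1-e^{-u'v(t)}\bigr)\le2.72\,Y(u,t), \tag{7}
$$

where $Y(u,t)=\min\{1/u,\,1+v(t)\}$.

We also need a bound on the first time $T_u$ at which the free path is below level $u$. Introduce the number of sites probed by a path,

$$
S_t=\int dx\,\bigl(1-e^{-\Phi_t(x)}\bigr),\qquad \frac{dS_t}{dt}=\int dx\,w(x-X_t)\,e^{-\Phi_t(x)}. \tag{8}
$$

Since $\Phi_t$ is the time average of $tw(x-X_s)$, Jensen's inequality gives $S_t\ge v(t)$ for every path. This is a simple case of the Pascal principle of trapping theory [12,15].

Delete the sites below level $u$, generate the path among the remaining sites, and then restore the deleted sites as traps. The path escapes them up to time $t$ with probability $e^{-uS_t}$. Hence

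$$
\mathrm{Prob}(T_u>t)\le(1-u)\,e^{-uv(t)}. \tag{9}
$$

The same construction bounds the weight of the event that a test site of level at least $u$ is visited and $T_u>s$. The exciton that starts there contributes at most $e^{-uv(s)}$. Any other exciton must start above $u$. By Eq. (8), its arrival probability, integrated over the position of the test site, is at most $dS$. It must escape the traps both until its arrival and until time $s$. The weight is thus at most

$$
e^{-uv(s)}+(1-u)\int_0^\infty dS\,e^{-u\max\{S,v(s)\}}\le\frac{g(uv(s))}u,\qquad g(\xi)=(1+\xi)e^{-\xi}. \tag{10}
$$

Now add a second test site. If it lies below $u$, it is merely one more trap. Otherwise Eqs. (7) and (10) apply to whichever of the two is reached first. Indeed, the path up to that moment is also a path of the sample without the other site, and $S_s\ge v(s)$ holds whatever happens afterwards.

We can now bound the quenching from above. Let $D(u,t)$ be the weight of dissociation from level $u$ before time $t$, so that $Q(t)=\int_0^1D(u,t)\,du$. Take the partner as the second test site. Its clock rings after a residence time $s$ with probability $ke^{-ks}ds$, and the exciton can still be present only if $T_u>s$.

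A higher partner may itself be reached first, so it gives two terms of the form (7) or (10). A lower partner gives one. Summing over the partners, with $M=2N+N'$, we find

$$
D(u,t)\le\int_0^tds\,\partial_sM(u,s)\,\min\Bigl\{A_+(u,t),\frac{g(uv(s))}u\Bigr\}. \tag{11}
$$

For the total quenching, the two directions of dissociation within a pair can be treated together. They have the same rate, and the total time spent on the pair is at most $T_u$, with $u$ the lower level. Each pair is then counted once:

$$
Q(t)\le2\int_0^1du\int_0^tds\,\partial_sN(u,s)\,\min\Bigl\{A_+(u,t),\frac{g(uv(s))}u\Bigr\}. \tag{12}
$$

Dissociation *after* time $t$ requires $T_u>\max\{s,t\}$. The argument that gave Eq. (11), followed by a partial integration, therefore yields

$$
Q(\infty)-Q(t)\le\int_0^1\frac{du}u\int_{uv(t)}^\infty d\xi\,\xi e^{-\xi}\,M(u,\xi^2\tau_u). \tag{13}
$$

A lower bound is more delicate, because the earlier history depletes the partners of the current site. Let $T$ be the smallest of $t$, $T_u$, and the dissociation time. Put $\Omega(u,t)=1+\langle S_T\rangle$, which is nonincreasing in $u$. Below the current level $\Psi_s\ge\Phi_s$. By Eq. (8), the probability of getting below $u$ undissociated by time $t$ is therefore at most $u\Omega(u,t)$.

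On the other hand, $\Psi_s\le K\Phi_s$ at all levels. For $s<T$ the exciton thus lands on $(x,u)$ at a rate of at least $w(x-X_s)e^{-K\Phi_s(x)}$. It then has unvisited higher partners at $x+\mathbf R$ with intensity at least $e^{-K\Phi_s(x+\mathbf R)}$. The joint effect is measured by

$$
I(\mathbf R)=\int_0^Tds\int dx\,w(x-X_s)\,e^{-K[\Phi_s(x)+\Phi_s(x+\mathbf R)]}.
$$

After a shift of $x$ in $I(-\mathbf R)$, the two integrands add up to a total time derivative. For every history and every $\mathbf R$,

$$
I(\mathbf R)+I(-\mathbf R)=\frac1K\int dx\,\Bigl(1-e^{-K[\Phi_T(x)+\Phi_T(x+\mathbf R)]}\Bigr)\ge\frac{S_T}K. \tag{14}
$$

Because $k$ is even in $\mathbf R$, depletion costs at most a factor $2K$ on average.

After the landing, the clock of some unvisited higher partner rings within a time $s'$ with probability $1-e^{-\tilde N}$, where $\tilde N\le N(u,s')$ is Eq. (3) with the depleted intensity. By concavity, this probability is at least $(\tilde N/N)(1-e^{-N})$. That expression is linear in the depletion, so Eq. (14) applies to it.

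The next transfer is governed by the lower sites, which are independent of the higher ones. Its waiting time exceeds $\xi^2\tau_u$ with probability at least $e^{-\xi}$. Adding the exciton that starts at level $u$, for which there is no depletion, we obtain

$$
D(u,2t)\ge\frac{\Omega(u,t)\,q(u,t)}{2K},\qquad
q(u,t)=\int_0^\infty d\xi\,e^{-\xi}\Bigl[1-e^{-N(u,\min\{t,\xi^2\tau_u\})}\Bigr]. \tag{15}
$$

The range $\xi>1$ alone gives $q(u,t)\ge0.23\min\{1,N(u,\min\{t,\tau_u\})\}$.

For $t=\infty$, let $\Pi(u)=1-\int_u^1D(u',\infty)\,du'$ be the probability of getting below $u$ undissociated. Since $\Omega\ge\Pi/u$, Eq. (15) gives $d\Pi/du\ge q\Pi/2Ku$. Integration yields

$$
Q(\infty)\ge1-\exp\Bigl[-\frac1{2K}\int_0^1\frac{du}u\,q(u,\infty)\Bigr]. \tag{16}
$$

For finite $t$, apply Eq. (9) at the level $1/Y\ge u$. This gives $\Omega(u,t)\ge\Omega(1/Y,t)\ge[0.63-Q(t)]\,Y$. Integrating Eq. (15) over $u$ and using $Q(t)\le Q(2t)$, we get

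$$
Q(2t)\ge\frac{0.63\,\Lambda_-(t)}{2K+\Lambda_-(t)},\qquad \Lambda_-(t)=\int_0^1du\,Y(u,t)\,q(u,t). \tag{17}
$$

The bounds (12) and (17) are of the same order whenever $N(u,\min\{t,\tau_u\})\le1$ for all $u$. To see this, split the time integral in Eq. (12) at $\tau_u$. If $t>\tau_u$, then $Y=1/u$, $\partial_sN\le N(u,\tau_u)/\tau_u$ for $s>\tau_u$, and $\int_{\tau_u}^\infty g\,ds<5.16\,\tau_u$. In Eq. (17), halving the time reduces $Y$ by at most a factor $\sqrt2$ and $N$ by at most a factor 2. The result is

$$
\frac{0.63\,\Lambda}{25K+\Lambda}\le Q(t)\le16\,\Lambda,\qquad
\Lambda=\int_0^1du\,Y(u,t)\,N(u,\min\{t,\tau_u\}). \tag{18}
$$

For the truncated rate $N\le c\le1$. A single integral then fixes the order of magnitude of the fully correlated $Q(t)$, uniformly in concentration, field, time, and density of states. By Eq. (5), bounds on $Q(t)$ carry over to $Q$.

We now turn to the question of saturation. The exact criterion is

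$$
Q(\infty)<1\quad\Longleftrightarrow\quad J\equiv\int_0^1\frac{du}u\,\min\{1,N(u,\tau_u)\}<\infty. \tag{19}
$$

If $J=\infty$, Eq. (16) gives $Q(\infty)=1$. Suppose that $J<\infty$. Since $A_0(u,\infty)=1/u$, the free path visits only finitely many sites with $N(u,\tau_u)>1$, and each has a finite total dissociation rate.

For the other sites, the derivation of Eq. (13) at $t=0$ bounds the mean number of dissociation clocks that ring along the entire free path. By concavity, $M(u,\xi^2\tau_u)\le(1+\xi^2)M(u,\tau_u)$, so this number is at most

$$
14J+7\int_0^1du\,V(\tau_u)<\infty.
$$

Given the sample and the free path, the clocks therefore ring independently, with probabilities that are less than one and almost surely summable. The probability that none rings is positive, which proves Eq. (19).

For the truncated rate, $N\le cU(\varepsilon+C)$. For a Gaussian or exponential tail this is $u^{1+o(1)}$, and $J$ converges. The saturation of Ref. [4] is thus an exact property of the truncated model.

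The full rate (2) behaves differently, because the energy gained from the field grows with distance. From now on $F>0$. Define the tunneling range and the corresponding energy,

$$
R_s=\frac{\ln\nu_ds}{2\gamma},\qquad \varepsilon_s=-2eFR_s=-\frac{eF}\gamma\ln\nu_ds. \tag{20}
$$

The energy $\varepsilon_s$ is a demarcation energy in the sense of Ref. [16], with $eF/\gamma$ acting as a temperature, as it does in high-field hopping [17].

Fix $0<\delta<1$, and suppose that $u\le\frac12$ and $\varepsilon\ge(1-\delta)\varepsilon_s$. Consider partners with levels in $(\frac12,\frac34)$ in the polar caps $R\le R_s$, $|z|\ge(1-\delta/2)R_s$. For large $s$ they all satisfy the energy condition and have $k\ge1/s$. The volume of the caps is proportional to $R_s^3$, so

$$
N(u,s)\ge b\ln^3\nu_ds, \tag{21}
$$

with $b$ depending on $\delta$ but not on $u$.

For a Gaussian of width $\sigma$ centered at zero, $|\varepsilon|\simeq\sigma\sqrt{2\ln(1/u)}$, whereas $|\varepsilon_{\tau_u}|\asymp\ln(1/u)$. Equation (21) applies, $N(u,\tau_u)\to\infty$, and *there is no saturation at any nonzero field*.

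Next, let $U(\varepsilon)\propto e^{\varepsilon/\varepsilon_0}$ at sufficiently low energies, and put $\mu=eF/\gamma\varepsilon_0$. The fraction of sites at $\mathbf R$ that satisfy the energy condition is at most $Cue^{2\gamma\mu|z|}$. For $\mu<1$ the spatial integral is dominated by caps of thickness $\gamma^{-1}$ at $|z|=R_s$, whose volume is proportional to $R_s$. For $\mu\le\frac12$ and $s=\tau_u$, the quantity $ue^{2\gamma\mu R_s}$ stays bounded as $u\to0$, and the fraction of suitable higher partners in these caps is of that order. Therefore

$$
M(u,s)\le Cu\,(2+\nu_ds)^\mu\ln(2+\nu_ds),\qquad
N(u,\tau_u)\asymp u^{1-2\mu}\ln\frac1u\quad(u\to0), \tag{22}
$$

for $0<\mu\le\frac12$, with constants that are uniform near $\mu=\frac12$. Since $N$ increases with $F$, we have $N(u,\tau_u)\to\infty$ for all $\mu\ge\frac12$. The criterion (19) becomes

$$
Q(\infty)<1\quad\Longleftrightarrow\quad F<F_c=\frac{\gamma\varepsilon_0}{2e}. \tag{23}
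$$

The critical field is independent of the concentration, the binding energy, and the attempt frequencies.

Below $F_c$, write $\eta=1-F/F_c=1-2\mu$. Insert Eq. (22) in Eq. (13) and use $uv(t)$ as the integration variable. The integral converges because $2\mu<1$, and gives $Q(\infty)-Q(t)\le Ct^{-\eta/2}\ln t$.

For the opposite inequality, consider the levels $u<\delta/v(t)$ at large $t$. By Eq. (15) with $\Omega\ge P(\infty)/u$, the total probability of dissociation from these levels is at least $b\,\delta^\eta t^{-\eta/2}\ln t$. By Eqs. (7) and (11), the part that occurs before time $t$ is at most $C\delta^2t^{-\eta/2}\ln t$. Here $b$ and $C$ do not depend on $\delta$. Choosing $\delta$ small, we conclude that

$$
Q(\infty)-Q(t)\asymp t^{-(1-F/F_c)/2}\ln t\qquad(0<F<F_c,\ t\to\infty). \tag{24}
$$

The surviving fraction vanishes very rapidly as $F\uparrow F_c$. With $a=\ln(1/u)$, Eq. (22) reads $N\asymp ae^{-\eta a}$. For small $\eta$ this exceeds unity throughout $\eta^{-1}<a<\frac12\eta^{-1}\ln(1/\eta)$, so Eq. (16) gives $\ln P(\infty)\le-b\,\eta^{-1}\ln(1/\eta)$.

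Conversely, consider the excitons that start below $u_*=e^{-a_*}$, with $a_*=3\eta^{-1}\ln(1/\eta)$. For them the factor $1-u$ in Eq. (10) becomes $u_*-u$, so the right-hand side acquires a factor $u_*$. By Eq. (13), the fraction of them that ever dissociates is at most $C\int_{a_*}^\infty ae^{-\eta a}da$, which tends to zero with $\eta$. Hence $P(\infty)\ge u_*/2$, and

$$
-\ln[1-Q(\infty)]\asymp\frac{F_c}{F_c-F}\,\ln\frac{F_c}{F_c-F}\qquad(F\uparrow F_c). \tag{25}
$$

It remains to find the decay law when there is no saturation. We treat the Gaussian and the exponential tail with $F\ge F_c$ together, and show that $\ln P(t)/\ln U(\varepsilon_t)\to1$.

For a lower bound, keep only the term $m=0$ of Eq. (6). An exciton remains on its initial site with probability at least $\exp[-uv(t)-N-N']$. Let $\varepsilon\le(1+\delta)\varepsilon_t$, so that $uv(t)\to0$. Partners within a distance $(1+\delta/2)R_t$ must have $\varepsilon'\le\delta\varepsilon_t/2+C$, and their mean number tends to zero. More distant partners contribute $O(t^{-\delta/2}\ln^2t)$ to $N+N'$. For large $t$, therefore,

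$$
P(t)\ge\tfrac12U\bigl((1+\delta)\varepsilon_t\bigr). \tag{26}
$$

For an upper bound, switch off dissociation onto lower partners. This increases $P(t)$ and makes each new level exactly uniform again. Let $A(u)\le1/u$ be the weight of arriving undissociated at level $u$, and let $h(u)$ be the weight of leaving it by a jump. Then $A(u)=1+\int_u^1h(u')\,du'/u'$, and the probability of getting below $u$ undissociated is $uA(u)$.

The weight $W(u,s)$ of arriving at the test site and staying there undissociated for a time $s$ obeys

$$
W(u,s)\le e^{-N(u,s)}\bigl[A(u)+V(s)\,(1+a)\bigr],\qquad a=\ln(1/u). \tag{27}
$$

To prove this, mark the higher partners whose clocks would ring within a time $s$ of the arrival. The event requires that no site is marked. Its weight is thus at most $e^{-N}$ times the arrival weight in the sample of unmarked sites.

Now restore the marked sites. An exciton that reached the test site still does so, unless it first jumps to a marked site or dissociates onto one. Before it reaches level $u$, an exciton visits on average at most $a$ sites and dissociates onto at most one. For each such site, the probability of being marked, integrated over the position of the test site, is at most $V(s)$. This gives Eq. (27).

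An exciton that leaves by a jump does so either before or after a residence time $s$. Hence $h(u)\le A(u)\,uv(s)+W(u,s)$. Choose $s=\tau_u/\sqrt{N(u,\tau_u)}$. As $u\to0$, we have $uv(s)\to0$, while concavity gives $N(u,s)\ge\sqrt{N(u,\tau_u)}\to\infty$. Consequently

$$
\frac{dA}{da}=h\le o(1)\,A+Ca^4,
$$

so that $A=e^{o(a)}$. The probability of getting below $u$ undissociated is $u^{1-o(1)}$.

Finally, put $u_1=U((1-2\delta)\varepsilon_t)$ and $m=\lceil\ln^3t\rceil$, and note that $\ln(1/u_1)=O(\ln^2t)$. An exciton that survives until time $t$ does at least one of the following:

(i) It gets below $u_1$ undissociated. This has probability at most $u_1^{1-o(1)}$.

(ii) It has $T_{1/2}>t/2$. By Eq. (9), this has probability at most $e^{-v(t/2)/2}$.

(iii) It visits more than $m$ sites above $u_1$. Each jump halves the mean level, so this has probability at most $2^{-m}/u_1$.

(iv) It stays undissociated for a time $t/2m$ on a site with $u_1\le u<\frac12$. By Eqs. (21) and (27), this has probability at most $Ce^{-b\ln^3t}$.

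The last three probabilities are negligible compared with $u_1$. Combining this with Eq. (26) and letting $\delta\to0$, we arrive at

$$
\ln[1-Q(t)]=-[1+o(1)]\times
\begin{cases}
\dfrac12\Bigl(\dfrac{eF}{\gamma\sigma}\Bigr)^2\ln^2\nu_dt, & \text{Gaussian, } F>0,\\[3mm]
\dfrac{F}{2F_c}\,\ln\nu_dt, & \text{exponential tail, } F\ge F_c.
\end{cases} \tag{28}
$$

For the exponential tail, the decay exponent jumps from $0$ to $\frac12$ at the critical field.

Equation (5) converts these results into laws for the time-integrated quenching as $\lambda\to0$ at fixed hopping rates. Below $F_c$, $Q(\infty)-Q\asymp\lambda^{\eta/2}\ln(1/\lambda)$. For $F_c\le F\le2F_c$, $1-Q=\lambda^{F/2F_c+o(1)}$. For $F>2F_c$, and for the Gaussian at any nonzero field, $P(t)$ is integrable and $1-Q\asymp\lambda$.

A rough estimate shows when the distant partners matter. We take the parameters of Ref. [4]: $\nu_d=10^{13}$ Hz, $\gamma^{-1}=1.5$ Å, $E_b=0.45$ eV, and $E_C=4.8\ \text{eV Å}/\sqrt{R^2+(11\ \text{Å})^2}$. At $F=2.5$ MV/cm, an exciton at $\varepsilon=-0.3$ eV needs $R\approx12.5$ Å to dissociate onto a site at the band center. This takes about $2\ \mu$s, far longer than the 300 ps lifetime. Equation (28) is therefore compatible with the plateau seen in Ref. [2], which in the full model is an intermediate regime. With $\gamma^{-1}=3$ Å, the same step takes only 0.4 ns. For an exponential tail with $\varepsilon_0=50$ meV and $\gamma^{-1}=1.5$ Å, the critical field is 1.7 MV/cm.

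Like Ref. [4], we have assumed zero temperature and irreversible dissociation. The long-time laws apply to a real film only while thermal activation and exciton re-formation can be neglected. The constants in Eq. (18) are not optimal, and we have not refitted the data.

In summary, we have treated exciton migration and intermolecular dissociation on the same random set of molecules, keeping all correlations and all tunneling distances. The quenching obeys explicit bounds at all times, and it saturates if and only if the integral in Eq. (19) converges. For a Gaussian density of states, true saturation is a consequence of the nearest-neighbor cutoff, and the full model has a log-normal decay instead. For an exponential tail, saturation ends at the field $F_c=\gamma\varepsilon_0/2e$, and the exponents on both sides depend only on $F/F_c$.

---

[1] R. Kersting *et al.*, Phys. Rev. Lett. **73**, 1440 (1994).

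[2] M. Deussen *et al.*, Chem. Phys. **207**, 147 (1996).

[3] M. Gerhard *et al.*, Phys. Rev. B **95**, 195301 (2017).

[4] M. C. J. M. Vissenberg and M. J. M. de Jong, Phys. Rev. B **57**, 2667 (1998); cond-mat/9802134.

[5] B. Movaghar, M. Grünewald, B. Ries, H. Bässler, and D. Würtz, Phys. Rev. B **33**, 5545 (1986).

[6] M. C. J. M. Vissenberg and M. J. M. de Jong, Phys. Rev. Lett. **77**, 4820 (1996).

[7] M. Scheidler *et al.*, Phys. Rev. B **54**, 5536 (1996).

[8] V. I. Arkhipov, E. V. Emelianova, and H. Bässler, Phys. Rev. B **70**, 205205 (2004).

[9] O. Bleibaum, H. Böttger, V. V. Bryksin, and A. N. Samukhin, cond-mat/0003408.

[10] M. Ansari-Rad and S. Athanasopoulos, Phys. Rev. B **98**, 085204 (2018).

[11] O. Rubel, S. D. Baranovskii, W. Stolz, and F. Gebhard, Phys. Rev. Lett. **100**, 196602 (2008).

[12] G. Oshanin and M. Tachiya, arXiv:0807.3436.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 3–5.

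[14] B. I. Shklovskii, H. Fritzsche, and S. D. Baranovskii, Phys. Rev. Lett. **62**, 2989 (1989).

[15] M. Moreau, G. Oshanin, O. Bénichou, and M. Coppey, Phys. Rev. E **67**, 045104(R) (2003).

[16] T. Tiedje and A. Rose, Solid State Commun. **37**, 49 (1981); J. Orenstein and M. Kastner, Phys. Rev. Lett. **46**, 1421 (1981).

[17] S. Marianer and B. I. Shklovskii, Phys. Rev. B **46**, 13100 (1992).
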